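# Koszul algebras attached to Bott–Samelson and convolution varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every ample line bundle on a Bott–Samelson variety of finite or affine type has a Koszul section ring, in any characteristic. The same holds for twisted products of Schubert varieties. The proof uses Frobenius splitting of partial diagonals in an auxiliary product of flag varieties. Ampleness cannot be weakened to global generation in any exceptional type.

## 1. Introduction

We work over an algebraically closed field $k$ of arbitrary characteristic and write line bundles additively. For line bundles $L,N$ on a projective variety $Z$, put
$$R(Z,L)=\bigoplus_{a\ge0}\Gamma(Z,aL),\qquad R(Z,L;N)=\bigoplus_{a\ge0}\Gamma(Z,N+aL).$$
If $Z$ is a Schubert variety and $L$ is ample, then $R(Z,L)$ is defined by quadrics (Ramanathan [R]). It is even a Koszul algebra (Inamdar–Mehta [IM], Bøgvad [Bø], Bezrukavnikov [Be]). We settle the corresponding problem for the standard resolutions of Schubert varieties.

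Let $G$ be semisimple and simply connected, with Borel subgroup $B$. Choose standard parabolic subgroups $P_0=B,P_1,\dots,P_n$, and let $Y_j\subset G$ be the closure of a double coset $P_{j-1}w_jP_j$. The associated *convolution variety* is
$$Z=\{(g_1P_1,\dots,g_nP_n):\ g_{j-1}^{-1}g_j\in Y_j\text{ for all }j\}\subset\prod_jG/P_j,\qquad g_0=1 .$$
If all $P_j=B$ and the $Y_j$ are minimal parabolic subgroups, this is the Bott–Samelson variety of an arbitrary word, reduced or not. We call a graded module *linear* if it has a free resolution whose $i$-th term is generated in degree $i$.

**Theorem 1.** *Let $L$ be an ample line bundle on a convolution variety $Z$. Then $R(Z,L)$ is a Koszul algebra, and $R(Z,L;N)$ is a linear $R(Z,L)$-module for every nef line bundle $N$.*

For Bott–Samelson varieties, projective normality was proved by Lakshmibai, Littelmann and Magyar [LLM], and the ample cone was determined by Lauritzen and Thomsen [LT]. We know of no earlier proof, for general $G$, that the relations are quadratic.

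The relative statement identifies the equations of $Z$ and applies also to subvarieties.

**Theorem 2.** *Let $Z$ and $L$ be as in Theorem 1.*

*a) $L$ is the restriction of a globally generated bundle $\mathcal L$ on $\prod G/P_j$ such that $R(Z,L)$ is a linear module over $R(\prod G/P_j,\mathcal L)$. In particular it is a quotient of this ring by linear forms.*

*b) Let $Z^\circ\subset Z$ be a convolution variety defined by smaller sets $Y_j$. Let $Y\ne\emptyset$ be the inverse image in $Z^\circ$ of an opposite Schubert variety of $G/P_n$. Then the homogeneous coordinate ring of $Y$ is Koszul and is a linear $R(Z,L)$-module.*

Part b) covers the brick varieties of [E], embedded by ample bundles of the surrounding Bott–Samelson variety.

On a Schubert variety it is enough that $L$ be globally generated. This is no longer so here.

**Theorem 3.** *Let $G$ be of type $G_2,F_4,E_6,E_7$ or $E_8$, and put $d=3,4,3,4$ or $6$ respectively. Some Bott–Samelson variety of $G$ carries a globally generated line bundle whose section ring is generated in degree $1$ and has a minimal relation of degree $d$.*

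Finally, the method reaches loop groups, and hence the convolution varieties of the affine Grassmannian.

**Theorem 4.** *Theorem 1 holds for an affine Kac–Moody group $G$ and proper parabolic subgroups $P_j$.*

One cannot prove Theorem 1 by splitting $Z\times Z$ compatibly with its diagonal. The Hirzebruch surface $F_3$ is a Bott–Samelson variety of type $G_2$, and it has no such splitting (Payne [P]).

Instead we build $Z$ one step at a time, as a subvariety of $Z'\times G/P_n$. Between the two factors we insert a chain of copies of $G/P_{n-1}$. The partial diagonals of this chain are compatibly split. We restrict the ideal of a union of them to one more diagonal, as in [Bø, Lemma 3.2]; compare [IM] and [Be].

This gives a resolution of the ideal of $Z$ with two defects. Its terms are modules $R(Z',L';N)$ rather than free modules, and it may fail to be exact in one degree at each step. The second assertion of Theorem 1 for $Z'$ removes the first defect, and the Koszul property for $Z'$ removes the other. This is Theorem 5.

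We make no claim about non-ample bundles in classical types, or about Kac–Moody groups of indefinite type.

## 2.1 Regular modules

Algebras are commutative and graded, with $A_0=k$. Modules are graded and vanish in negative degrees. We impose no finiteness conditions, since Theorem 4 involves infinite-dimensional pieces.

**Definition 2.1.** An $A$-module $M$ is *$r$-regular* if $\operatorname{Tor}^A_i(M,k)_j=0$ for $j>i+r$. Thus $0$-regular means linear. The algebra $A$ is *Koszul* if $k$ is linear.

For an exact sequence $0\to M'\to M\to M''\to0$, the long sequence of Tor gives two rules:

- If $M$ is $r$-regular and $M'$ is $(r+1)$-regular, then $M''$ is $r$-regular.
- If $M$ is $(r+1)$-regular and $M''$ is $r$-regular, then $M'$ is $(r+1)$-regular.

The following facts are standard; see for instance [AE].

**Lemma 2.2.** *a) Let $A$ be Koszul and let $M\to M'$ be bijective in all degrees other than $r$. If $j>i+r$ and $\operatorname{Tor}_i^A(M,k)_j=0$, then $\operatorname{Tor}_i^A(M',k)_j=0$.*

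*b) If $A$ is Koszul and $M$ is $1$-regular, then $M_{\ge1}(1)$ is linear.*

*c) Let $C\to A$ be a homomorphism making $A$ a linear $C$-module. Then it is surjective, and an $A$-module is linear over $A$ if and only if it is linear over $C$. In particular $A$ is Koszul if $C$ is.*

*Proof.* In a), the kernel and cokernel are direct sums of copies of $k(-r)$, so they are $r$-regular. Apply the long sequences through the image. For b), use $0\to M_{\ge1}\to M\to M_0\to0$.

In c), $A$ is generated over $C$ by $A_0=k$, which gives surjectivity. Suppose the $A$-module $M$ is linear over $C$. Then $M_0\otimes A\to M$ is onto. Its kernel $\Omega$ vanishes in degree $0$ and is $1$-regular over $C$. So $\Omega(1)$ is again linear over $C$, and iteration produces a linear $A$-resolution.

Conversely, the $i$-th term of a linear $A$-resolution is $i$-regular over $C$. Dimension shifting then shows that $M$ is linear over $C$. ∎

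## 2.2 Diagonals of bigraded modules

Let $A\#S=\bigoplus_a A_a\otimes S_a$ be the Segre product. A bigraded $A\otimes S$-module $T=\bigoplus_{a,b\ge0}T_{a,b}$ has a diagonal $T_\Delta=\bigoplus_a T_{a,a}$, which is an $A\#S$-module. The next lemma is a form of results in [BF], [CHTV] and [Bl].

**Lemma 2.3.** *Let $A$ and $S$ be Koszul. Suppose every $T_{*,b}$ is linear over $A$ and every $T_{a,*}$ is linear over $S$. Then $T_\Delta$ is linear over $A\#S$. In particular $A\#S$ is Koszul, and the Segre product of two linear modules is linear.*

*Proof.* The map $T_{0,0}\otimes A\otimes S\to T$ is onto. Its kernel $K$ has $K_{0,0}=0$, and all $K_{*,b}$ and $K_{a,*}$ are $1$-regular. Put $T'_{a,b}=K_{a+1,b+1}$ for $a,b\ge0$. By Lemma 2.2 b), $T'$ satisfies the same hypothesis as $T$. There is an exact sequence
$$0\to T'_\Delta(-1)\to T_{0,0}\otimes(A\#S)\to T_\Delta\to0 .$$
Iterating gives a linear resolution. For the last sentence, take $T=k$ and $T=M\otimes M'$. ∎

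## 3. The geometry of convolution varieties

We use three facts about a Schubert variety $X\subset G/P$ ([BK, Chapter 3], [M]):

- It is normal.
- Every line bundle on it extends to $G/P$.
- For $P\subset Q$, the map $\pi$ from $X$ onto its image in $G/Q$ satisfies $\pi_*\mathcal O=\mathcal O$ and $R^1\pi_*\mathcal O=0$.

Characters of $P$ are identified with line bundles on $G/P$, so that dominant characters are globally generated.

Let $Z_j$ be the convolution variety of $Y_1,\dots,Y_j$, with $Z_0$ a point. The map $Z_j\to Z_{j-1}$ is Zariski locally trivial with fibre $Y_j/P_j$.

Let $I_j$ be the set of simple roots of the Levi subgroup of $P_j$. For $i\notin I_j$, let $\omega_{ji}$ be the pullback to $Z$ of the fundamental bundle $\omega_i$ on $G/P_j$. The bundle $H_j=\sum_{i\notin I_j}\omega_i$ is ample on $G/P_j$.

Say that $i$ *occurs* in $Y_j$ if $Y_j$ contains the minimal parabolic subgroup $P_{\{i\}}$. Put
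$$\Lambda=\{(j,i):\ i\notin I_j,\ i\text{ occurs in }Y_j\}.$$
For Bott–Samelson varieties the description of the cones below is that of [LT].

**Lemma 3.1.** *The $\omega_{ji}$ with $(j,i)\in\Lambda$ form a basis of $\operatorname{Pic}Z$. A line bundle is nef exactly when its coefficients are nonnegative, and ample exactly when they are positive. If $L$ is ample and $f:Z\to G/P_n$ is the last projection, then $L-f^*H_n$ is nef.*

*Proof.* Suppose $i$ does not occur in $Y_j$. Then $Y_j$, and with it $P_{j-1}$ and $P_j$, lies in the maximal parabolic subgroup omitting $i$. Hence $\omega_{ji}\cong\omega_{j-1,i}$, where $\omega_{0i}$ is trivial. It follows that
$$\text{every }\omega_{ji}\text{ is trivial or isomorphic to some }\omega_{j'i}\text{ with }(j',i)\in\Lambda. \tag{1}$$

On a fibre of $Z_n\to Z_{n-1}$, a line bundle restricts to a combination of the $\omega_{ni}$ with $(n,i)\in\Lambda$. The coefficients are its degrees on the Schubert lines, so they do not depend on the fibre. Subtracting this combination leaves a bundle that is trivial on every fibre, and hence is a pullback from $Z_{n-1}$. By induction the stated bundles generate $\operatorname{Pic}Z$.

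For $(j,i)\in\Lambda$, let $j^+$ be the first index after $j$ at which $i$ occurs, or $n+1$ if there is none. Map $P_{\{i\}}/B\cong\mathbb P^1$ to $Z$ by sending $pB$ to the point with
$$g_l=p\quad(j\le l<j^+),\qquad g_l=1\quad\text{otherwise}.$$
On this curve $\omega_{ji}$ has degree $1$ and the other generators have degree $0$. So the generators form a basis, and the conditions on the coefficients are necessary.

The basis elements are globally generated, so nonnegative coefficients give a nef bundle. If $L$ has positive coefficients, then for large $m$ the difference between $mL$ and the ample bundle $H_1\boxtimes\dots\boxtimes H_n$ is nef. Hence $L$ is ample.

Finally, by (1), $f^*H_n$ is a sum of distinct basis elements. This proves the last assertion. ∎

Consider the following subsets of $Z$:

- the sets $\{g_{j-1}^{-1}g_j\in Y\}$, where $Y$ is the closure of a $(P_{j-1},P_j)$ double coset;
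- the inverse images of opposite Schubert varieties in $G/P_n$.

A closed subset is called *standard* if it is obtained from these by finite unions and intersections. It is given the reduced structure.

**Lemma 3.2.** *The scheme-theoretic intersection of two standard subsets is reduced. If $E\subset Z$ is standard and $\mathcal A$ is ample on $Z$, then $H^1(Z,\mathcal I_E\otimes\mathcal A)=0$.*

*Proof.* In positive characteristic, $(G/B)^n$ has one Frobenius splitting compatible with all of the following ([Be]; see also [BK, §2.3]):

- the inverse images of Schubert varieties in the first factor;
- the inverse images of $G$-orbit closures in any two consecutive factors;
- the inverse images of opposite Schubert varieties in the last factor.

This splitting descends to $\prod G/P_j$. Compatibility passes to images, unions and scheme-theoretic intersections, and split schemes are reduced. Hence $Z$ is split compatibly with all its standard subsets. The vanishing is then [BK, Theorem 1.2.8].

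All the varieties involved are defined over $\mathbb Z$, and so is $\mathcal A$ by Lemma 3.1. Both assertions therefore pass to characteristic zero by semicontinuity [BK, §1.6]. ∎

## 4.1 A criterion for an ideal to be 1-regular

Fix the following data:

- projective varieties $U,X,V$, with ample bundles $L,H,M$ respectively;
- a morphism $f:U\to X$;
- a closed subset $D\subset X\times V$;
- a nef bundle $N$ on $U$.

For $s\ge0$, write a point of $U_s=U\times X^s\times V$ as $(u,x_1,\dots,x_s,v)$, and put $x_0=f(u)$. Define
$$\Delta_i=\{x_{i-1}=x_i\}\quad(1\le i\le s),\qquad D_s=\{(x_s,v)\in D\}.$$

**Theorem 5.** *Assume that:*

*i) for each $s$, $U_s$ can be identified with a convolution variety in which $\Delta_1,\dots,\Delta_s$ and $D_s$ are standard;*

*ii) $L-f^*H$ is nef;*

*iii) $A=R(U,L)$ is Koszul, and $R(U,L;N')$ is linear over $A$ for every nef $N'$.*

*Then the $A$-module*
$$K_0=\bigoplus_{a\ge1}\Gamma\bigl(U\times V,\ \mathcal I_{D_0}\otimes((N+aL)\boxtimes M)\bigr)$$
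*is $1$-regular.*

*Proof.* Put $E_s=\Delta_1\cup\dots\cup\Delta_s\cup D_s$ and
$$\mathcal A_{s,a}=(N+aL-sf^*H)\boxtimes H^{\boxtimes s}\boxtimes M,\qquad K_s=\bigoplus_{a\ge s+1}\Gamma(U_s,\mathcal I_{E_s}\otimes\mathcal A_{s,a}).$$
By ii), $N_s=N+s(L-f^*H)$ is nef. The first factor of $\mathcal A_{s,a}$ equals $N_s+(a-s)L$. So $\mathcal A_{s,a}$ is ample for $a\ge s+1$.

*First step.* Let $s\ge1$. The conditions defining $E'_s=\Delta_2\cup\dots\cup\Delta_s\cup D_s$ do not involve $u$. Thus $E'_s=U\times F_s$ for a closed subset $F_s\subset X^s\times V$. Put
$$W_s=\Gamma\bigl(X^s\times V,\ \mathcal I_{F_s}\otimes(H^{\boxtimes s}\boxtimes M)\bigr).$$
By the Künneth formula,
$$T_s:=\bigoplus_{a\ge s}\Gamma(U_s,\mathcal I_{E'_s}\otimes\mathcal A_{s,a})=W_s\otimes R(U,L;N_s)(-s). \tag{2}$$

Forgetting $x_1$ identifies $\Delta_1$ with $U_{s-1}$. Under this identification $\mathcal A_{s,a}$ restricts to $\mathcal A_{s-1,a}$, and $E'_s\cap\Delta_1$ becomes $E_{s-1}$. By i) and Lemma 3.2, the latter is an equality of schemes. We get an exact sequence
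$$0\to\mathcal I_{E_s}\to\mathcal I_{E'_s}\to\mathcal I_{E_{s-1}}\to0,$$
whose last term is an ideal sheaf on $\Delta_1$. Taking sections gives a homomorphism of $A$-modules
$$\theta_s:T_s\to K_{s-1}.$$
Both modules vanish in degrees below $s$. In degrees $a\ge s+1$ the kernel of $\theta_s$ is $K_s$. In those degrees $\theta_s$ is also onto, because $H^1(\mathcal I_{E_s}\otimes\mathcal A_{s,a})=0$ by Lemma 3.2. Hence
$$T_s/K_s\to K_{s-1}\ \text{ is bijective in every degree other than }s. \tag{3}$$
Hypothesis iii) has not been used so far.

*The induction step.* We prove by induction on $i$, for all $s\ge1$ at once, that
$$\operatorname{Tor}_i^A(K_{s-1},k)_j=0\qquad\text{for }j>i+s. \tag{4}$$
For $i=-1$ there is nothing to prove. Let $i\ge0$ and $j>i+s$, and consider the exact sequence
$$\operatorname{Tor}_i^A(T_s,k)_j\to\operatorname{Tor}_i^A(T_s/K_s,k)_j\to\operatorname{Tor}_{i-1}^A(K_s,k)_j .$$
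The left term vanishes by (2) and iii). The right term vanishes by induction, since $j>(i-1)+(s+1)$. So the middle term vanishes, and (4) follows from (3) and Lemma 2.2 a).

The case $s=1$ of (4) is the theorem. ∎

## 4.2 Flag varieties

The first step above also gives hypothesis iii) for flag varieties. The result is known, but we include the argument.

**Lemma 4.1.** *Let $\mu$ be ample and $\nu$ nef on $X=G/Q$. Then $S=R(X,\mu)$ is Koszul, and $R(X,\mu;\nu)$ is linear over $S$.*

*Proof.* Write $\nu$ as the pullback of an ample bundle $M$ on $V=G/Q'$, where $Q'\supset Q$. Let $D$ be the graph of $X\to V$. Take $U=X$, $f=\mathrm{id}$, $L=H=\mu$ and $N=0$. Then i) and ii) hold.

Here $T_s=W_s\otimes S(-s)$ is free, and in degree $s$ the map $\theta_s$ is the identity of $W_s$. So the sequences
$$0\to K_s\to W_s\otimes S(-s)\to K_{s-1}\to0$$
are exact. The sequence
$$0\to K_0\to\Gamma(V,M)\otimes S\to R(X,\mu;\nu)\to0$$
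is also exact. In positive degrees this follows from Lemma 3.2, and in degree $0$ from $\Gamma(V,M)=\Gamma(X,\nu)$.

Splicing these sequences gives a linear resolution of $R(X,\mu;\nu)$. For $\nu=\mu$ the module is $S_{\ge1}(1)$, so $S$ is Koszul. ∎

## 5. Remaining proofs

Let $\mu_j$ be a dominant character of $P_j$, and let $L_j$ be the restriction of $\mu_1\boxtimes\dots\boxtimes\mu_j$ to $Z_j$. Put
$$S_j=R(G/P_j,\mu_j),\qquad C_0=k[t],\qquad C_j=C_{j-1}\#S_j .$$
Each $\mu_j$ comes from an ample bundle on a smaller flag variety with the same section ring. So all $S_j$ and $C_j$ are Koszul, by Lemmas 4.1 and 2.3.

**Proposition 5.1.** *Suppose $L_j$ is ample on $Z_j$ for every $j$. Then $R(Z_n,L_n;N)$ is linear over $C_n$ for every nef $N$.*

*Proof.* The case $n=0$ is clear. Let $n\ge1$, and write $Z'=Z_{n-1}$, $L'=L_{n-1}$ and $\mu=\mu_n$.

We first reduce to the case where $\mu$ is ample on $G/P_n$. Let $Q\supset P_n$ be the parabolic subgroup for which $\mu$ is ample on $G/Q$. The image $\bar Z$ of $Z$ in $Z'\times G/Q$ is a convolution variety. Locally over $Z'$, the map $\pi:Z\to\bar Z$ is a projection of Schubert varieties, so $\pi_*\mathcal O=\mathcal O$. It is also finite, because the ample bundle $L_n$ is pulled back along it. Hence it is an isomorphism, and we may replace $P_n$ by $Q$.

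Put $X'=G/P_n$. By Lemma 3.1, $N$ is the restriction of $N'\boxtimes\nu$, with $N'$ nef on $Z'$ and $\nu$ nef on $X'$. For $a,b\ge1$ set
$$J_{a,b}=\Gamma\bigl(Z'\times X',\ \mathcal I_Z\otimes((N'+aL')\boxtimes(\nu+b\mu))\bigr).$$
We apply Theorem 5 in each of the two directions.

*Fix $b\ge1$.* Take
$$U=Z',\quad L=L',\quad X=G/P_{n-1},\quad H=H_{n-1},\quad V=X',\quad M=\nu+b\mu .$$
Let $f$ be the last projection, or the base point if $n=1$. Let
$$D=\{(gP_{n-1},g'P_n):g^{-1}g'\in Y_n\},$$
so that $D_0=Z$.

The variety $U_s=Z'\times X^s\times X'$ is the convolution variety of $Y_1,\dots,Y_{n-1},G,\dots,G$. Each of $\Delta_i$ and $D_s$ is a standard condition on consecutive coordinates, so i) holds. Condition ii) is the last assertion of Lemma 3.1. Condition iii) follows from the induction hypothesis and Lemma 2.2 c).

Thus $J_{*,b}(1)$ is linear over $R(Z',L')$. By Lemma 2.2 c) it is linear over $C_{n-1}$.

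*Fix $a\ge1$.* Take
$$U=X=X',\quad f=\mathrm{id},\quad L=H=\mu,\quad V=Z',\quad M=N'+aL',$$
and let $D$ be $Z$ with its two factors interchanged. Reading the coordinates of $U_s$ in the order $(v,x_s,\dots,x_0)$ gives i). Condition ii) is trivial, and iii) is Lemma 4.1. Thus $J_{a,*}(1)$ is linear over $S_n$.

By Lemma 2.3, $J_\Delta=\bigoplus_{a\ge1}J_{a,a}$ is $1$-regular over $C_n$. By the same lemma, the module
$$T=R(Z',L';N')\,\#\,R(X',\mu;\nu)$$
is linear over $C_n$. Hence $T/J_\Delta$ is linear.

The restriction map $T/J_\Delta\to R(Z,L_n;N)$ is bijective in positive degrees, by Lemma 3.2 applied to $Z\subset Z'\times X'$. Lemma 2.2 a) with $r=0$ finishes the proof. ∎

**Proof of Theorems 1 and 2.** By Lemma 3.1, $L=\sum_\Lambda c_{ji}\omega_{ji}$ with all $c_{ji}>0$. Put
$$\mu_j=\sum_{i:(j,i)\in\Lambda}c_{ji}\omega_i .$$
By the same lemma every $L_j$ is ample. Proposition 5.1 with $N=0$ is Theorem 2 a). The proposition for general $N$, combined with Lemma 2.2 c), gives Theorem 1.

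The same $\mu_j$ satisfy the hypothesis of the proposition for $Z^\circ$. So $R(Z^\circ,L)$ is linear over $C_n$, and therefore over $R(Z,L)$.

Now apply Theorem 5 with $U=Z^\circ$, $X=G/P_n$, $H=H_n$, $V$ a point, $N=0$, and $D$ the opposite Schubert variety. It shows that the homogeneous ideal of $Y$ in $R(Z^\circ,L)$ is $1$-regular. Hence the coordinate ring of $Y$ is linear over $R(Z^\circ,L)$, and Theorem 2 b) follows from Lemma 2.2 c). ∎

**Proof of Theorem 3.** Let $P$ be the maximal parabolic subgroup omitting a simple root $\alpha$, and let $w_P$ be the longest element of its Weyl group. Put $w=w_0w_P$. The Schubert variety $X_w\subset G/B$ maps birationally onto $G/P$; call this map $\pi$. For a fundamental weight $\omega_i$, put
$$d_i=\langle\omega_i,w_P\alpha^\vee\rangle .$$

We choose $\alpha$ and $i$ with $d_i=d$ as follows, in Bourbaki's numbering. Let $\theta$ be the highest root of the dual root system.

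- In type $G_2$, take $\alpha=\alpha_1$. Then $w_P\alpha^\vee=\alpha_1^\vee+3\alpha_2^\vee$.
- In types $E_6$ and $E_7$, take $\alpha_1$ and $\alpha_7$ respectively. Then $w_P\alpha^\vee=\theta$, whose largest coefficient is $3$ and $4$ respectively.
- In types $F_4$ and $E_8$, take $\alpha_4$ and $\alpha_8$ respectively. Then $w_P\alpha^\vee=\theta-\alpha^\vee$, whose largest coefficient is $4$ and $6$ respectively.

Let $F$ be the intersection of $X_w$ with the opposite Schubert divisor of class $\omega_i$. It is a Richardson variety and a Cartier divisor on $X_w$. Chevalley's formula gives
$$[F]=\sum_\beta\langle\omega_i,\beta^\vee\rangle[X_{ws_\beta}],$$
summed over the Schubert divisors of $X_w$. The only one not contracted by $\pi$ is $X_{w_0s_\alpha w_P}$, for which $\beta=w_P\alpha$. Hence $\pi(F)$ is a divisor of class $d\omega_\alpha$.

By Knutson, Lam and Speyer [KLS], the projection of a Richardson variety $F$ onto its image satisfies $\pi_*\mathcal O_F=\mathcal O_{\pi(F)}$. Together with $\pi_*\mathcal O_{X_w}=\mathcal O$ and $R^1\pi_*\mathcal O_{X_w}=0$, this gives
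$$\pi_*\mathcal O(-\omega_i)=\mathcal O(-d\omega_\alpha),\qquad R^1\pi_*\mathcal O(-\omega_i)=0. \tag{5}$$

Put $\omega'=-w_0\omega_i$. The $G$-invariant section of $\omega_i\boxtimes\omega'$ on $G/B\times G/B$ vanishes on an orbit closure of codimension one. Its zero scheme on $X_w\times G/B$ is a convolution variety $Z$ with $n=2$. Let $\sigma=\pi\times\mathrm{id}$. By (5) there is an exact sequence on $G/P\times G/B$:
$$0\to\mathcal O(-d\omega_\alpha)\boxtimes\mathcal O(-\omega')\to\mathcal O\to\sigma_*\mathcal O_Z\to0 .$$

Let $\mathcal L=\omega_\alpha\boxtimes\rho$, where $\rho$ is the sum of the fundamental weights. Twist the sequence by $a\mathcal L$ with $a\ge1$. The left term then has no $H^1$. Indeed, $a\rho-\omega'$ is dominant, and no line bundle on $G/P$ has $H^1$, since $G/P$ has Picard rank one and dimension at least two [BK, §§1.2, 1.6].

It follows that $R(Z,\sigma^*\mathcal L)$ is the quotient of $R(G/P\times G/B,\mathcal L)$ by an ideal whose piece of degree $a\ge1$ is
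$$\Gamma(G/P,(a-d)\omega_\alpha)\otimes\Gamma(G/B,a\rho-\omega').$$
This ideal begins in degree $d$, so it contributes a minimal relation of degree $d$.

Finally, concatenating reduced words gives a birational morphism from a Bott–Samelson variety onto the normal variety $Z$. Pulling back along it does not change the section ring. ∎

**Proof of Theorem 4.** The facts on Schubert varieties listed in Section 3 hold for affine Kac–Moody groups, and these varieties are defined over $\mathbb Z$ ([M]; see also [Ku] over $\mathbb C$). So Lemma 3.1 is unchanged.

In positive characteristic, a Bott–Samelson variety is split compatibly with the varieties of all its subwords [M]. A convolution variety is the image of a Bott–Samelson variety under a map with $\pi_*\mathcal O=\mathcal O$. Its convolution subvarieties are images of varieties of subwords. So Lemma 3.2 holds if opposite Schubert varieties are omitted from the definition of standard subsets. They were not used for Theorem 1.

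The one change is that the flag varieties, and hence the $U_s$, are now ind-varieties. Proper parabolic subgroups have finite Weyl groups. Therefore each $U_s$ used in Lemma 4.1 or Proposition 5.1 is an increasing union of convolution varieties $U_s^{(m)}$, obtained by replacing each entry $G$ by a large double coset closure. The sets $\Delta_i$ and $D_s$ meet $U_s^{(m)}$ in standard subsets. The non-proper subgroup $G$ arises only for $\nu=0$ in Lemma 4.1 and for $\mu=0$ in Proposition 5.1. In the first case the module is free, and in the second $Z=Z'$.

On an ind-variety, let $\Gamma$ denote the direct sum, over the weights of the Kac–Moody torus, of the inverse limits of the weight spaces of sections on finite-dimensional pieces. Call a bundle ample or nef if it is so on each piece. Two properties of $\Gamma$ have to be checked.

- *The Künneth formula.* For dominant $\lambda$, the space $\Gamma(G/Q,\lambda)$ is the graded dual of a highest weight module. Its weight spaces are finite-dimensional, and its weights lie in a translate of the positive root cone. So each weight of a finite tensor product receives only finitely many contributions. The formula therefore passes to the limit, and (2) holds.
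- *Surjectivity of restriction.* Each surjection obtained from Lemma 3.2 holds on every $U_s^{(m)}$. In a fixed weight it belongs to an inverse system of short exact sequences of finite-dimensional spaces. Such a system remains exact in the limit. So (3) holds, as do the other restriction statements in Lemma 4.1 and Proposition 5.1.

Section 2 uses no finiteness. Hence Theorem 5, Lemma 4.1 and Proposition 5.1 hold with the same proofs, and Theorem 1 follows for $Z$ as before. ∎
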